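\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{open}{Open problem}
\numberwithin{equation}{section}

\title{\bf A sharp criterion for universal bounds in second order evolution equations, and optimality of decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the energy of a damped second order evolution equation is bounded, at positive times, independently of the initial data. We prove an abstract result in which the power-type assumptions of Ghisi, Gobbino and Haraux are replaced by the convergence of one integral. For the equation $u_{tt}-\Delta u+f(u)+g(u_t)=0$, with nonlinearities of regular growth, we deduce that a universal bound exists if and only if $1/g$ and $1/(g^{-1}\circ f)$ are integrable at infinity, and we find the optimal bound.

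We then show that, for the damping $|u_t|^\alpha u_t$, the decay rate $t^{-2/\alpha}$ of the energy is optimal. In every dimension, the energy of a generic solution is not $o(t^{-2/\alpha})$. In dimension one, the energy of every nonzero solution is asymptotic to a positive multiple of $t^{-2/\alpha}$, which settles a problem of Haraux in that dimension.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35B40, 35B45, 35L71, 35L90.
\end{abstract}

\section{Introduction}

A dynamical system has the \emph{universal bound property} if, for every $t>0$, it maps the whole phase space into a bounded set. For the scalar equation $v'+g(v)=0$, with $g$ odd and increasing, this happens exactly when $1/g$ is integrable at infinity.

For the second order equation
\begin{equation}\label{ode}
y''+g(y')+f(y)=0
\end{equation}
there are two ways of being slow. If the restoring force is negligible, the velocity solves the first order equation above. If inertia is negligible, the position creeps with speed $\kappa(y):=g^{-1}(f(y))$. This suggests the conditions
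\begin{equation}\label{osgood}
\int^{+\infty}\frac{ds}{g(s)}<+\infty
\qquad\text{and}\qquad
\int^{+\infty}\frac{ds}{\kappa(s)}<+\infty .
\end{equation}
When $g(s)=|s|^\alpha s$ and $f(s)=|s|^\beta s$, they reduce to $0<\alpha<\beta$. In this range Abdelli and Haraux~\cite{AH} proved the universal bound for (\ref{ode}), while Souplet~\cite{S} had shown that it fails for $\beta\le\alpha$.

Ghisi, Gobbino and Haraux~\cite{GGH} extended the positive result to an abstract class of equations, which includes
\begin{equation}\label{wave}
u_{tt}-\Delta u+b|u|^\beta u+|u_t|^\alpha u_t=0
\end{equation}
with $b>0$ in a bounded domain. Their main theorem states that, for $0<\alpha<\beta$, the energy satisfies
\begin{equation}\label{ggh}
E(t)\le C\,(1+t^{-1/\gamma}),\qquad
\gamma:=\min\left\{\frac\alpha2,\frac{\beta-\alpha}{(\alpha+1)(\beta+2)}\right\}.
\end{equation}
For $b=0$ there is no such bound (Carpio~\cite{C}). We refer to~\cite{H25} for a recent survey. With Dirichlet boundary conditions, it is also proved in~\cite{GGH} that $E(t)\le Ct^{-2/\alpha}$ for $t\ge1$. That paper ends by asking whether the universal bound fails for the Dirichlet problem when $\beta\le\alpha$, and whether the decay estimates are optimal.

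The last question is much older. For $b=0$ the rate $t^{-2/\alpha}$ goes back to~\cite{N,HZ}, and Haraux~\cite[Problem~4.1]{H15} asks whether some solution decays exactly at this rate, and whether some solution does not. According to~\cite{HT}, optimality was not known for any nontrivial solution. The best lower bound we are aware of is $t^{-3/\alpha}$, for regular solutions in dimension one~\cite{H09}. For boundary damping in dimension one, optimality was proved in~\cite{VM}.

\medskip
We obtain the following results.
\begin{itemize}
\item Theorem~\ref{thm:abs} is an abstract universal bound under an integral condition. It contains the main theorem of~\cite{GGH}, and it requires neither power-like behavior nor intermediate function spaces.
\item Theorem~\ref{thm:iff} shows that (\ref{osgood}) is necessary and sufficient for wave equations with nonlinearities of regular growth, and it gives the optimal bound as $t\to0^+$. Theorem~\ref{thm:neg} shows that, for powers outside the range $0<\alpha<\beta$, the bound fails at every time. This answers the first open problem of~\cite{GGH}.
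\item Theorem~\ref{thm:gen} shows that $\limsup_{t\to+\infty} t^{2/\alpha}E(t)>0$ for generic solutions to (\ref{wave}), in every dimension, with $b>0$ or $b=0$.
\item Theorem~\ref{thm:1d} shows that in dimension one $t^{2/\alpha}E(t)$ has a finite positive limit for every nonzero solution with finite energy. This answers both questions of Haraux in dimension one.
\end{itemize}
In higher dimension we do not obtain a matching lower bound valid for all large times, so that Haraux's problem is not completely solved there.

In section~\ref{sec:set} we list the abstract assumptions, and in section~\ref{sec:abs} we prove the abstract bound. Section~\ref{sec:wave} contains the criterion for wave equations, and section~\ref{sec:decay} the results on decay. Section~\ref{sec:open} collects what remains open.

\section{Functional setting}\label{sec:set}

Let $V\subseteq H\subseteq V'$ be a Hilbert triple, and let $\|\cdot\|$ be the norm of $H$. In a time interval $(0,T)$ we consider the equation
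\begin{equation}\label{abs}
u''(t)+\nabla F(u(t))+g(t,u'(t))=0
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(F1)] The function $F:V\to[0,+\infty)$ is of class $C^1$.
\item[(F2)] There exist $\delta\in(0,2]$ and $C_0\ge0$ such that $\langle\nabla F(u),u\rangle\ge\delta F(u)-C_0$ for every $u\in V$.
\item[(G1)] The map $t\mapsto g(t,v(t))$ lies in $L^1((0,T),V')$ whenever $v\in L^\infty((0,T),V)$.
\item[(G2)] There exist $R_0>F(0)$ and a continuous nonincreasing $\tau:[R_0,+\infty)\to(0,+\infty)$ such that, for almost every $t$,
\begin{equation}\label{G2}
2\|v\|^2-\langle g(t,v),u\rangle\le\frac\delta2R+\tau(R)\langle g(t,v),v\rangle
\end{equation}
for all $R\ge R_0$ and all $u,v\in V$ with $F(u)\le R$.
\end{itemize}
One should think of $\tau(R)$ as the time needed to halve an energy of size $R$.

A \emph{strong solution} is a function in $W^{1,\infty}_{loc}((0,T),V)\cap W^{2,1}_{loc}((0,T),V')$ that satisfies (\ref{abs}) almost everywhere. For such a solution we set
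\[
E:=\tfrac12\|u'\|^2+F(u),\qquad W:=\langle u,u'\rangle,\qquad D:=\langle g(t,u'),u'\rangle .
\]
The functions $E$ and $W$ are locally absolutely continuous, and
\begin{equation}\label{ids}
E'=-D,\qquad W'=\|u'\|^2-\langle\nabla F(u),u\rangle-\langle g(t,u'),u\rangle .
\end{equation}

\section{Abstract results}\label{sec:abs}

As in~\cite{AH,GGH}, we combine a function of the energy with the product $W$. The main point is that (G2) alone controls both $W$ and its derivative.

\begin{thm}[Universal bound under an integral condition]\label{thm:abs}
Let us assume (F1), (F2), (G1), (G2), and that
\[
\Theta(R):=\int_R^{+\infty}\frac{\tau(r)}{r}\,dr<+\infty .
\]
Then there exists $R_*$, depending only on $\delta$, $C_0$, $R_0$ and $\tau$, such that every strong solution satisfies, for every $t\in(0,T)$,
\[
E(t)>R_*\quad\Longrightarrow\quad t\le\frac{20}{\delta}\,\Theta\!\left(\frac{E(t)}4\right).
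\]
Since $\Theta$ vanishes at infinity, this bounds $E(t)$ independently of $u$ and $T$.
\end{thm}

\begin{proof}
\step{Two consequences of (G2)}
Taking $u=0$ and $R=R_0$ in (\ref{G2}), we find that $D\ge-C_1$, where $C_1:=R_0/\tau(R_0)$. If instead we take $v=-u/\tau(R)$, the two terms with $g$ cancel, and we find that $2\|u\|^2\le\tau(R)^2R$. With $R=E$ this yields
\begin{equation}\label{W}
|W|\le\tau(E)E\qquad\text{whenever }E\ge R_0 .
\end{equation}

\step{Differential inequality}
When $E\ge R_0$, from (\ref{ids}), (F2) and (G2) we obtain that
\[
W'\le2\|u'\|^2-\delta E+C_0-\langle g(t,u'),u\rangle\le-\frac\delta2E+C_0+\tau(E)D .
\]
Since $|D|\le D+2C_1$, it follows from (\ref{W}) that
\[
\left(\frac WE\right)'=\frac{W'}E+\frac{WD}{E^2}\le-\frac\delta2+\frac{C_0+2C_1\tau(R_0)}{E}+\frac{2\tau(E)D}E .
\]
The last term is the derivative of $2\Theta(E)$. Hence there exists $R_1\ge R_0$ such that
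\[
\left(2\Theta(E)-\frac WE\right)'\ge\frac\delta4\qquad\text{whenever }E\ge R_1 .
\]

\step{Conclusion}
We choose $R_*\ge4(R_1+C_1)$ such that $20\,\Theta(R_*/4)<\delta$. Let us assume that $R:=E(t)>R_*$, and let $s\in(0,t)$ with $t-s\le1$. Since $E'\le C_1$, we have $E\ge R/2$ in $[s,t]$. Integrating, and using (\ref{W}) and $\tau(R/2)\log2\le\Theta(R/4)$, we get
\[
\frac\delta4(t-s)\le2\Theta(R)+2\tau(R/2)\le5\Theta(R/4).
\]
The choice of $R_*$ rules out $t-s=1$. Therefore $t\le1$, and we can let $s\to0^+$.
\end{proof}

\begin{rmk}[Power-type assumptions]
Besides (F1), (F2) and (G1), up to adding a constant to $F$, the main theorem of~\cite{GGH} assumes that $0<\alpha<\beta$ and that, for suitable Banach spaces $V\subseteq Y\subseteq X\subseteq H$,
\[
F(u)\ge c\|u\|_Y^{\beta+2}-C,\quad
\langle g(t,v),v\rangle\ge c\|v\|_X^{\alpha+2}-C,\quad
\|g(t,v)\|_{X'}\le C(\|v\|_X^{\alpha+1}+1).
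\]
If $R\ge1$, $F(u)\le R$ and $\tau>0$, then by Young's inequality
\[
2\|v\|^2+|\langle g(t,v),u\rangle|\le\tau\langle g(t,v),v\rangle
+C\left(\tau+\tau^{-2/\alpha}+\tau^{-\alpha-1}R^{\frac{\alpha+2}{\beta+2}}+R^{\frac1{\beta+2}}\right).
\]
Thus (G2) holds with $\tau(R)=KR^{-\gamma}$ if first $K$ and then $R_0$ are large enough, and Theorem~\ref{thm:abs} gives (\ref{ggh}).
\end{rmk}

\section{Universal bound for wave equations}\label{sec:wave}

\subsection{A necessary and sufficient condition}

Let $\Omega\subseteq\re^N$ be a smooth bounded domain, and let $\|\cdot\|_r$ be the norm of $L^r(\Omega)$. We consider
\begin{equation}\label{gw}
u_{tt}-\Delta u+f(u)+g(u_t)=h,\qquad h\in L^\infty((0,T),L^2(\Omega)),
\end{equation}
with homogeneous Dirichlet ($V=H^1_0(\Omega)$) or Neumann ($V=H^1(\Omega)$) boundary conditions. We set $\kappa:=g^{-1}\circ f$ and $\Phi(s):=\int_0^sf$, and we make two assumptions.
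\begin{itemize}
\item[(W1)] The functions $f$ and $g$ are odd increasing homeomorphisms of $\re$. Moreover $f$ is locally Lipschitz, $|f'(s)|\le C(1+|s|^r)$ for some $r\ge0$ with $(N-2)r\le2$, and $f(2s)\le Cf(s)$ for large $s$.
\item[(W2)] Each of the quotients $g(s)/s$, $\kappa(s)/s$ and $\kappa(s)^2/(sf(s))$ is monotone for large $s$, in either direction.
\end{itemize}
Assumption (W2) only excludes oscillating growth. It is automatic if, for large $s$, the functions $f$ and $g$ are finite expressions in powers, logarithms and exponentials, because the real exponential field is o-minimal~\cite{W}. We also note that (W1) implies
\begin{equation}\label{doub}
\Phi(s)\le sf(s)\le C\Phi(s)\quad\text{and}\quad\Phi(2s)\le C\Phi(s)\qquad\text{for large }s .
\end{equation}

We use the following classical facts, which hold under (W1) and also when $f=0$ (see~\cite{H87}). Every datum in $V\times L^2(\Omega)$ gives rise to a unique weak solution, which depends continuously on the datum. It is a limit in $C^0(V)\cap C^1(L^2)$ of regular solutions, namely solutions in $L^\infty(H^2)\cap W^{1,\infty}(V)\cap W^{2,\infty}(L^2)$, with regularized $h$. The speed of propagation is at most one, by the usual energy estimate in cones for the difference of two solutions.

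The energy is $E=\frac12\|u_t\|_2^2+F(u)$, where $F(u)=\frac12\|\nabla u\|_2^2+\int_\Omega\Phi(u)$. For $R>0$ we set
\[
\cT_1(R):=\int_{\sqrt R}^{+\infty}\frac{ds}{g(s)},\qquad
\cT_2(R):=\int_{\Phi^{-1}(R)}^{+\infty}\frac{ds}{\kappa(s)},\qquad
\cT:=\cT_1+\cT_2\in(0,+\infty].
\]

\begin{thm}[Sharp criterion and optimal bound]\label{thm:iff}
Let us assume (W1) and (W2). Then there exists $K>0$, depending only on $f$, $g$, $\Omega$ and the norm of $h$, for which the following statements hold.
\begin{itemize}
\item[(1)] If (\ref{osgood}) holds, then every weak solution to (\ref{gw}) satisfies
\[
E(t)>K\quad\Longrightarrow\quad t\le K\,\cT(E(t)/K).
\]
\item[(2)] If $h=0$, $R\ge K$ and $0<Kt<\min\{1,\cT(KR)\}$, then some solution satisfies $E(t)\ge R$.
\end{itemize}
In particular, equation (\ref{gw}) with $h=0$ has the universal bound property if and only if (\ref{osgood}) holds.
\end{thm}

\begin{proof}
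\step{Upper bound}
By (\ref{osgood}) and (W2), both $g(s)/s$ and $\kappa(s)/s$ are eventually nondecreasing and tend to infinity. In particular $f(s)\ge g(s)\ge s$ for large $s$, so that $g(v)-h(t)$ satisfies (G1), and $\|u\|_2^2\le C(1+F(u))$. Assumption (F2) holds with $\delta=1$.

Let us check (G2). Let $R$ be large and $F(u)\le R$. If $\tau\le1$, then $\langle h,u\rangle+\tau\langle h,v\rangle\le R/4+\|v\|_2^2$. Therefore it is enough to show that
\begin{equation}\label{goal}
3\|v\|_2^2+\int_\Omega|g(v)u|\le\frac R4+\tau(R)\int_\Omega g(v)v .
\end{equation}
We define $a$ and $s$ by $24|\Omega|a^2=R$ and $\Phi(s)=R$, and we set
\[
\tau_1:=\frac{3a}{g(a)},\qquad\tau_2:=\frac{Ls}{\kappa(s)},\qquad\tau(R):=\tau_1+\tau_2,
\]
where $L\ge1$ is a constant to be chosen. For large $R$ the function $\tau$ is nonincreasing, and it tends to zero. By distinguishing whether $|v|\le a$ or not, and whether $|u|\le\tau_2|v|$ or not, we obtain the pointwise inequalities
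\[
3v^2\le3a^2+\tau_1g(v)v,\qquad|g(v)u|\le\tau_2g(v)v+|u|\,g(|u|/\tau_2).
\]
Let $\mu:=\max\{|u|,s\}$. Then $|u|/\tau_2\le\kappa(\mu)/L$, and $g(\kappa(\mu)/L)\le f(\mu)/L$ when $R$ is large enough in terms of $L$. From (\ref{doub}) we deduce that
\[
\int_\Omega|u|\,g(|u|/\tau_2)\le\frac CL\int_\Omega\Phi(\mu)\le\frac{C(1+|\Omega|)}LR\le\frac R8
\]
for a suitable $L$. This proves (\ref{goal}). Finally,
\[
\Theta(R)=6\int_a^{+\infty}\frac{d\sigma}{g(\sigma)}+L\int_s^{+\infty}\frac{\sigma f(\sigma)}{\Phi(\sigma)}\,\frac{d\sigma}{\kappa(\sigma)}\le C\,\cT(R/C).
\]
Statement (1) follows from Theorem~\ref{thm:abs} for regular solutions, and by approximation for weak ones.

\step{Reduction of the lower bound to the scalar equation}
Let $y$ solve (\ref{ode}), and let $e:=(y')^2/2+\Phi(y)$. We fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ in a ball $B_{2\rho}$. The solution with data $(y(0)\chi,y'(0)\chi)$ coincides with $y(t)$ in $B_\rho$ for $t\le\rho$, and hence $E(t)\ge|B_\rho|e(t)$. Thus it is enough to find $C$ such that, if $R$ is large and $Ct<\cT(CR)$, then some solution to (\ref{ode}) has $e(t)\ge R$.

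\step{The first integral}
From $e'=-g(y')y'$ we get $(\sqrt{2e})'\ge-g(\sqrt{2e})$. If $t<\cT_1(2R)$, it follows that $e(t)\ge R$ whenever $e(0)$ is large enough. This completes the proof if $\cT_1=+\infty$. From now on we assume that $\cT_1$ is finite, so that $\ell(s):=g(s)/s$ is eventually nondecreasing.

By (W2), the quotient $q(s):=\kappa(s)^2/(sf(s))$ either tends to zero or is eventually greater than some $c>0$. In the latter case we set $w:=\sqrt{c\,\Phi(s)}\le\kappa(s)$. Since $f=\kappa\,\ell(\kappa)$ and $ds/s\le2\,dw/w$, for large $s$ we have
\[
\frac{ds}{\kappa(s)}\le\frac{ds}{c\,s\,\ell(\kappa(s))}\le\frac2c\,\frac{dw}{g(w)} .
\]
Hence $\cT_2(R)\le(2/c)\,\cT_1(cR)$, and the proof is again complete.

\step{The second integral}
It remains to consider the case $q(s)\to0$. By (W1) there exists $s_0$ such that
\begin{equation}\label{s0}
2\kappa(4s)^2<sf(2s)\quad\text{and}\quad g(2\kappa(2s))\ge2f(2s)\qquad\forall s\ge s_0 .
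\end{equation}
We take $y(0)=\lambda>s_0$ and $y'(0)=0$. The speed $v:=-y'$ solves $v'=f(y)-g(v)$, and it is positive for $t>0$ until $y$ vanishes. We claim that $v<2\kappa(2y)$ until $y$ reaches $s_0$.

If not, let $t_1$ be the first time of equality, and let $s:=y(t_1)$. Wherever $y\le2s$ and $v\ge2\kappa(2s)$, we have $v'\le-f(2s)$. So, going backward from $t_1$, the speed increases as long as $y\le2s$. Since $v(0)=0$, there exists $t_0\in(0,t_1)$ with $y(t_0)=2s$, and
\[
v(t_0)^2\ge-2\int_{t_0}^{t_1}vv'\,dt\ge2sf(2s)>4\kappa(4s)^2 .
\]
This contradicts the choice of $t_1$, and proves the claim.

As a consequence, $y$ needs a time at least $\frac14\int_{2s}^{2\lambda}d\sigma/\kappa(\sigma)$ to descend to a level $s\ge s_0$. We take $s=\Phi^{-1}(R)$ and $\lambda$ large. By (\ref{doub}), we obtain $e(t)\ge R$ whenever $4t<\cT_2(CR)$. Together with the estimate for $\cT_1$, this proves (2).
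\end{proof}

\begin{rmk}
For powers with $0<\alpha<\beta$, the function $\cT(R)$ is comparable to $R^{-\gamma}$ for large $R$. Thus (\ref{ggh}) is optimal as $t\to0^+$, also in the Dirichlet case. More generally, let
\[
g(s)=|s|^\alpha s\log^\mu(e+|s|),\qquad f(s)=|s|^\beta s\log^\nu(e+|s|),
\]
with nonnegative exponents and $(N-2)\beta<2$. The universal bound holds if and only if
\[
\big(\alpha>0\ \text{ or }\ \mu>1\big)\quad\text{and}\quad
\big(\beta>\alpha,\ \text{ or }\ \beta=\alpha\text{ and }\nu>\mu+\alpha+1\big).
\]
Both endpoints $\alpha=0$ and $\alpha=\beta$ are therefore reached, even simultaneously.
\end{rmk}

\subsection{Negative results for powers}

In the rest of the paper $g(s)=|s|^\alpha s$, $f(s)=b|s|^\beta s$, $p:=\alpha+2$ and $p':=p/(p-1)$. We recall that
\begin{equation}\label{mono}
(g(s)-g(\sigma))(s-\sigma)\ge2^{-\alpha}|s-\sigma|^p .
\end{equation}
It follows that, when a weak solution to (\ref{wave}) is approximated by regular ones, the velocities converge in $L^p$ of space-time. Hence $E'=-\|u_t\|_p^p$, and the other energy identities used below, hold for weak solutions.

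\begin{thm}[Failure at every time]\label{thm:neg}
Let $b=1$ and $\alpha,\beta\ge0$, with $(N-2)\beta\le2$. Let us assume that $\alpha=0$ or $\beta\le\alpha$. Then, for both boundary conditions and every $t>0$, the supremum of $E(t)$ over all solutions to (\ref{wave}) is infinite.
\end{thm}

\begin{proof}
We take the data $(\lambda\phi,0)$, with $0\ne\phi\in C^\infty_c(\Omega)$, and we let $\lambda\to+\infty$. If $\alpha=0$, then $E(t)\ge e^{-2t}E(0)\to+\infty$. If $\beta<\alpha$, then
\[
\|u(t)-\lambda\phi\|_p\le t^{1/p'}E(0)^{1/p}=O(\lambda^{(\beta+2)/p})=o(\lambda).
\]
If $\alpha=\beta>0$, we set $z:=u_t+u$. A direct computation and (\ref{mono}) give
\[
\frac12\frac d{dt}\left(\|z\|_2^2+\|\nabla u\|_2^2+\|u\|_2^2\right)
\le\|z\|_2^2-\langle g(u_t)-g(-u),z\rangle\le C-2^{-\alpha-1}\|z\|_p^p .
\]
Therefore $\int_0^t\|z\|_p^p=O(\lambda^2)$, and $\|u(t)-\lambda e^{-t}\phi\|_p=O(\lambda^{2/p})=o(\lambda)$. In the last two cases $\|u(t)\|_2\to+\infty$, and hence $E(t)\to+\infty$.
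\end{proof}

\section{Optimality of the decay rate}\label{sec:decay}

We consider (\ref{wave}) with Dirichlet boundary conditions, $0<\alpha<\beta$ and $b\ge0$. If $b>0$, we assume that $(N-2)\beta\le2$. We write $U=(u,u_t)$, and from now on $\|U\|^2:=\|\nabla u\|_2^2+\|u_t\|_2^2$ denotes the squared norm of $\cH:=H^1_0(\Omega)\times L^2(\Omega)$. It is known that
\begin{equation}\label{upper}
E(t)\le Ct^{-2/\alpha}\qquad\forall t\ge1 .
\end{equation}
If $b>0$, the constant is independent of the solution~\cite[Proposition~4.1]{GGH}. If $b=0$ and $(N-2)\alpha\le4$, the estimate holds with a constant that depends on an upper bound for $E(0)$ (see~\cite{N,HZ}).

\begin{rmk}\label{rmk:unif}
It is easy to see that (\ref{upper}) is optimal if the solution is allowed to depend on $t$. Let $\phi$ be an eigenfunction of $-\Delta$ with eigenvalue $\omega^2$, let $\ep:=\sigma t^{-1/\alpha}$ with $\sigma\le1$, and let $y(s):=\ep\phi\cos(\omega(s-t)+\pi/4)$. Let $u$ be the solution with the same data as $y$ at $s=0$. By the monotonicity of $g$, the derivative of $\|U-(y,y_s)\|$ is at most $\|g(y_s)\|_2+\|f(u)\|_2\le C\ep^{\alpha+1}$. So the error at time $t$ is at most $C\sigma^\alpha\ep$. For small $\sigma$, the $L^2$ norms of $u(t)$, $u_t(t)$ and $\nabla u(t)$ are all greater than $ct^{-1/\alpha}$. The real difficulty is to obtain a lower bound along one fixed solution.
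\end{rmk}

\subsection{Generic solutions in any dimension}

\begin{thm}[Generic optimality]\label{thm:gen}
There exists $c_0>0$, depending only on $\Omega$, $\alpha$, $\beta$ and $b$, such that
\[
\limsup_{t\to+\infty}\,t^{2/\alpha}E(t)\ge c_0
\]
for all initial data in a dense $G_\delta$ subset of $\cH$.
\end{thm}

Along a solution that decays too fast, the linearized damping is small on average. The next lemma provides a perturbation that decays slowly and does not concentrate in space. It uses two known ideas: high frequencies feel the mean of the damping (compare~\cite{Sj}), and random sums of eigenfunctions have good $L^p$ norms (compare~\cite{BL}).

\begin{lemma}[Slowly decaying random waves]\label{lem:rw}
There exists a constant $C_\Omega$ with the following property. Let $\eta>0$, $0<T_1<T_2$, and let $a\in C^\infty_c((0,T_2)\times\Omega)$ be nonnegative, with
\begin{equation}\label{small}
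C_\Omega\int_0^{T_2}\!\!\int_\Omega a<\eta\log\frac{1+T_2}{1+T_1}.
\end{equation}
Then for every $n\ge1$ there exist $T\in[T_1,T_2]$ and a random function $\zeta$, with values in the span of the first $n$ Dirichlet eigenfunctions, such that $Z:=(\zeta,\zeta_t)$ satisfies
\begin{itemize}
\item[(i)] $\|Z(0)\|^2\le2$ surely, and $\EE\|Z(T)\|^2\ge(1+T)^{-2\eta}$;
\item[(ii)] $\EE\|\zeta_t(t)\|_p^p\le C(1+t)^{-\eta p}$ for $t\le T$, where $C$ depends only on $\Omega$ and $p$;
\item[(iii)] $\sup_{t\le T}\EE\left(\|\zeta_{tt}-\Delta\zeta+a\zeta_t\|_2^2+\|\zeta\|_r^2\right)\to0$ as $n\to+\infty$, for every finite $r\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
\step{Spectral estimates}
Let $\phi_j$ be the orthonormal eigenfunctions, $\lambda_j$ the eigenvalues, and $\Pi$ the projection onto the span of $\phi_1,\dots,\phi_n$. The Dirichlet heat kernel at time $1/\lambda_n$ is at most $(\lambda_n/4\pi)^{N/2}$. Together with Weyl's law $\lambda_n\sim cn^{2/N}$, this gives
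\begin{equation}\label{spec}
\sum_{j\le n}\phi_j(x)^2\le C_\Omega n .
\end{equation}
Moreover $\|(\Delta+\lambda_j)(a\phi_j)\|_2\le C_a\sqrt{\lambda_j}$, and hence $\|(I-\Pi)(a\phi_j)\|_2\le C_a\sqrt{\lambda_j}/(\lambda_{n+1}-\lambda_j)$. For fixed $\ep>0$, by Weyl's law this tends to zero uniformly in $j\le(1-\ep)n$. For the other indices we use the bound $\sup a$. We conclude that, uniformly in $t$,
\begin{equation}\label{folner}
\sum_{j\le n}\|(I-\Pi)(a\phi_j)\|_2^2=o(n).
\end{equation}

\step{Choice of $T$}
Let $\cH_n\subseteq\cH$ be the space of dimension $2n$ spanned by $(\phi_j,0)$ and $(0,\phi_j)$ with $j\le n$. Let $S(t)$ be the solution operator in $\cH_n$ of $\zeta_{tt}-\Delta\zeta+\Pi(a\zeta_t)=0$. The symmetric operator $S(t)^*S(t)$ is nonincreasing in $t$. By Liouville's formula and (\ref{spec}),
\[
\log\det S(T_2)\ge-nA,\qquad\text{where }A:=C_\Omega\int_0^{T_2}\!\!\int_\Omega a .
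\]
We set
\[
w(t):=(1+t)^{2\eta},\qquad G(t):=I+\int_0^tw'S^*S\,ds,\qquad y(t):=w\operatorname{tr}(SG^{-1}S^*).
\]
Then $G\ge wS^*S$, so that $y\le2n$, and $(\log\det G)'=y\,w'/w$. If $y<n$ in the whole of $[T_1,T_2]$, then
\[
2n\log w(T_2)-2nA\le\log\det G(T_2)\le2n\log w(T_1)+n\log\frac{w(T_2)}{w(T_1)},
\]
which contradicts (\ref{small}). Hence $y(T)\ge n$ for some $T\in[T_1,T_2]$.

\step{Choice of $\zeta$}
Let $\xi\in\cH_n$ have independent uniform signs as coordinates in an orthonormal basis, and let
\[
Z(t):=n^{-1/2}S(t)\,G(T)^{-1/2}\xi .
\]
Since $G(T)\ge I$ and $\EE\|Z(T)\|^2=y(T)/(nw(T))$, we have (i).

For $t\le T$ we have $w(t)S(t)^*S(t)\le G(T)$. Therefore every linear map $\Lambda$ from $\cH_n$ to a Hilbert space satisfies
\[
\EE|\Lambda Z(t)|^2\le\frac{\|\Lambda\|_{HS}^2}{n\,w(t)},
\]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. With $\Lambda Z=\zeta_t(x)$, this estimate, (\ref{spec}) and Khintchine's inequality give (ii). With $\Lambda Z=(I-\Pi)(a\zeta_t)=\zeta_{tt}-\Delta\zeta+a\zeta_t$, we obtain the first part of (iii) from (\ref{folner}). With $\Lambda Z=\zeta(x)$, we find that $\EE\,\zeta(t,x)^2\le n^{-1}\sum_{j\le n}\phi_j(x)^2/\lambda_j$. The right-hand side is uniformly bounded and tends to zero in $L^1(\Omega)$. The second part of (iii) follows, again by Khintchine's inequality.
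\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
For integers $m\ge1$, the set $A_m$ of data for which $E(t)\le c_0t^{-2/\alpha}$ for all $t\ge m$ is closed. By Baire's theorem it is enough to show that, if $c_0\le1$ is small, every $A_m$ has empty interior. So let us assume that $A_m$ contains a ball centered at $U_0$. Let $u$ be the solution with datum $U_0$, and let $v:=u_t$.

We set $q:=\min\{p,2p'\}>2$, and we fix $\eta>0$ so small that
\[
\nu:=q\left(\frac1\alpha-\eta\right)-\frac2\alpha>0 .
\]
In the sequel, constants $C$ depend only on $\Omega,\alpha,\beta,b$, while constants $C_*$ may also depend on $m$ and on the ball.

\step{Choice of the perturbation}
For $s\ge m$ the energy identity and H\"older's inequality give
\begin{equation}\label{dyad}
\int_s^{2s}\|v\|_p^p\,dt\le c_0s^{-2/\alpha},\qquad\int_s^{2s}\!\!\int_\Omega g'(v)\le Cc_0^{\alpha/p}.
\end{equation}
Hence the integral of $g'(v)$ over $(0,T_2)\times\Omega$ is at most $C_*+Cc_0^{\alpha/p}\log T_2$. If $c_0$ is small, then for every $T_1\ge m$ we can find $T_2$ such that (\ref{small}) holds with $g'(v)$ in place of $a$. It then holds for every nonnegative test function $a$ close enough to $g'(v)$ in $L^{p/\alpha}((0,T_2)\times\Omega)$.

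Let $T$ and $\zeta$ be given by Lemma~\ref{lem:rw}. For $\sigma\in(0,1)$ we set
\[
\ep:=\sigma(1+T)^\eta T^{-1/\alpha},\qquad z:=\ep\zeta .
\]
Let $\tilde u$ be the solution with datum $U_0+\ep Z(0)$. Since $\eta<1/\alpha$, this datum lies in the ball if $T_1$ is large.

\step{Equation for the error}
The function $e:=\tilde u-u-z$ has zero initial data, and it solves
\[
e_{tt}-\Delta e+g(\tilde u_t)-g(v+z_t)=-r_1-r_2-[f(\tilde u)-f(u)],
\]
where $r_1:=g(v+z_t)-g(v)-az_t$ and $r_2:=z_{tt}-\Delta z+az_t$. By Sobolev's inequality,
\[
\|f(\tilde u)-f(u)\|_2\le k(t)\left(\|\nabla e\|_2+\|z\|_{2\beta+2}\right),
\]
with $k=C_*$ in $[0,m]$ and $k(t)=Ct^{-\beta/\alpha}$ for $t>m$. In particular $\int_m^{+\infty}k\le C$. Let $\cE:=\|(e,e_t)\|^2$. We multiply by $e_t$, and we absorb $\langle r_1,e_t\rangle$ by means of (\ref{mono}). We obtain that
\[
\cE'\le C\|r_1\|_{p'}^{p'}+\left(2k+\frac1{T_2}\right)\cE+T_2\left(k\|z\|_{2\beta+2}+\|r_2\|_2\right)^2 .
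\]
By Gronwall's lemma and (iii), as $n\to+\infty$ we have
\begin{equation}\label{gron}
\EE\,\cE(T)\le C_*\int_0^m\EE\|r_1\|_{p'}^{p'}\,dt+C\int_m^T\EE\|r_1\|_{p'}^{p'}\,dt+o(1).
\end{equation}

\step{Estimate of the remainder}
Both for $\alpha\le1$ and for $\alpha>1$, Taylor's formula gives
\[
|g(v+z_t)-g(v)-g'(v)z_t|^{p'}\le C\left(|v|^{p-q}|z_t|^q+|z_t|^p\right).
\]
With $\theta(t):=\ep(1+t)^{-\eta}$, from (ii) and H\"older's inequality we deduce that
\[
\EE\|r_1\|_{p'}^{p'}\le C\left(\|v\|_p^{p-q}\theta^q+\theta^p\right)+C\|g'(v)-a\|_{p/\alpha}^{p'}\theta^{p'} .
\]
Since $p'\le p/\alpha$, the time integral of the last term is as small as we wish if $a$ is close to $g'(v)$.

Let us integrate the other terms. On $[0,m]$ we get at most $C_*\ep^q\le C_*T^{-2/\alpha-\nu}$. If $m\le s\le T$ and $t\ge s$, then $\theta(t)\le\sigma s^{-1/\alpha}(s/T)^{1/\alpha-\eta}$. Hence, by (\ref{dyad}), the integral on $[s,2s]$ is at most
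\[
C\sigma^qs^{-2/\alpha}(s/T)^{q(1/\alpha-\eta)}=C\sigma^qT^{-2/\alpha}(s/T)^\nu .
\]
We sum over $s=2^jm\le T$. Choosing in this order $T_1$, $T_2$, $a$ and $n$, we conclude from (\ref{gron}) that
\[
\EE\,\cE(T)\le(C_1\sigma^q+2c_0)\,T^{-2/\alpha},
\]
where $C_1$ depends only on $\Omega,\alpha,\beta,b$.

\step{Conclusion}
The data of both $u$ and $\tilde u$ lie in $A_m$. Since $z=\tilde u-u-e$, from (i) we obtain that
\[
\sigma^2\le T^{2/\alpha}\,\EE\|\ep Z(T)\|^2\le3\,(2c_0+2c_0+C_1\sigma^q+2c_0).
\]
As $q>2$, we can fix $\sigma$ such that $3C_1\sigma^q\le\sigma^2/2$. We then have a contradiction if $c_0<\sigma^2/36$.
\end{proof}

\subsection{All solutions in dimension one}

\begin{thm}[Exact decay rate]\label{thm:1d}
If $\Omega$ is an interval, then for every nonzero weak solution to (\ref{wave}) the limit of $t^{2/\alpha}E(t)$ as $t\to+\infty$ exists, and it is finite and positive.
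\end{thm}

After rescaling, we can assume that $\Omega=(0,\pi)$. We set $v:=u_t$ and $\psi:=g(v)+f(u)$. We first prove a regularizing effect. The use of $L^r$ norms of the Riemann invariants comes from~\cite{H09}, and the multiplier $\chi$ below is of the div-curl type familiar from one-dimensional kinetic models.

\begin{lemma}[Bounded velocity]\label{lem:sm}
For every weak solution and every $t_0>0$ there exists $C$ such that $\|v(t)\|_\infty\le Ct^{-1/\alpha}$ for every $t\ge t_0$.
\end{lemma}

\begin{proof}
It is enough to consider $t_0\le1$ and regular solutions, provided that the constants depend on the solution only through an upper bound for $E(0)$. We extend $u$ to an odd $2\pi$-periodic function of $x$, and we set
\[
P:=u_x+v,\qquad Q:=u_x-v,\qquad M:=|P|+|Q|,\qquad s^{[r]}:=|s|^{r-1}s .
\]
Then $Q(t,x)=P(t,-x)$, $P_t-P_x=-\psi$ and $Q_t+Q_x=\psi$. Moreover $|f(u)|\le CE^{(\beta+1)/2}$. For $r\ge2$ we have
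\begin{align*}
(|P|^r+|Q|^r)_t-(|P|^r-|Q|^r)_x&=-r\psi\,(P^{[r-1]}-Q^{[r-1]})\\
&\le-c|v|^pM^{r-2}+C|f(u)|M^{r-1}.
\end{align*}
Let us integrate this inequality over a period, and over characteristic triangles. We find that, if $\|M(s)\|_r\le C$, then in the time interval $[s,s+\pi]$
\begin{equation}\label{flux}
\sup_t\|M(t)\|_r+\iint|v|^pM^{r-2}+\sup_{x_0}\int|Q(t,x_0-t)|^r\,dt\le C .
\end{equation}
For $r=2$, the last integral is bounded by $CE(s)$.

\step{Gain of integrability}
Let $\alpha>1$, and let us assume that $\|M(s)\|_r\le C$. We set $A:=P^{[r]}+Q^{[r]}$ and $B:=P^{[r]}-Q^{[r]}$. Then $B$ vanishes at $x=0$ and $x=\pi$, and
\[
A_t-B_x=-r\psi\,(|P|^{r-1}-|Q|^{r-1})
\]
is bounded in $L^1((s,s+\pi)\times\Omega)$ by (\ref{flux}). The function
\[
\chi(t,x):=\int_0^xA(t,y)\,dy-\frac x\pi\int_0^\pi A(t,y)\,dy
\]
is bounded and vanishes on $\partial\Omega$, and $\chi_t-B$ is bounded in $L^1_tL^\infty_x$. Since $\int_\Omega u_x=0$, we have
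\[
\frac d{dt}\int_\Omega v\chi=\int_\Omega(vB-u_xA)-\int_\Omega\psi\chi+\int_\Omega v(\chi_t-B).
\]
Now $\psi$ is bounded in $L^1$ of space-time, and $u_xA+vB=|P|^{r+1}+|Q|^{r+1}$. Integrating over $[s,s+\pi]$, we deduce that $\iint M^{r+1}\le C+C\iint vB$. On the other hand, since $p>3$, for every $\ep>0$
\[
vB\le Cv^2M^{r-1}\le\ep M^{r+1}+C_\ep(1+|v|^p)M^{r-2}.
\]
Hence $\iint M^{r+1}\le C$. In particular, $\|M\|_{r+1}$ is bounded at some time in any prescribed subinterval.

We start with $r=2$, and we repeat this argument finitely many times (never, if $\alpha\le1$). We find $s\le t_0/2$ such that $\|M(s)\|_r\le C$ for some $r\ge\max\{2,\alpha+1\}$.

\step{Pointwise bound}
Along a line $x+t=x_0$, the function $y:=|P|$ satisfies
\[
y'\le-cy^{\alpha+1}+\omega,\qquad\omega:=C|Q|^{\alpha+1}+|f(u)| .
\]
Let us assume that the integral of $\omega$ over each subinterval of $[s,t]$ of length at most one does not exceed $\theta$. Then $H(t):=\int_s^te^{\sigma-t}\omega(\sigma)\,d\sigma$ lies in $[0,2\theta]$, and $(y-H)'\le-c\,(y-H)_+^{\alpha+1}+2\theta$. By comparison with an explicit supersolution, as in~\cite[Lemma~3.1]{GGH},
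\begin{equation}\label{comp}
y(t)\le(\alpha c(t-s))^{-1/\alpha}+(2\theta/c)^{1/(\alpha+1)}+2\theta .
\end{equation}
Together with (\ref{flux}), this bounds $\|P(t_0)\|_\infty$. Since the energy is nonincreasing, the same bound holds at all later times.

\step{Decay}
For $s\ge1$, let $K(s):=\sup_{t\ge s}\|P(t)\|_\infty$. We use (\ref{upper}) and the case $r=2$ of (\ref{flux}). After time $s$ we can take $\theta=Cs^{-(\alpha+1)/\alpha}$ if $\alpha\le1$, and
\[
\theta=C\left(s^{-(\alpha+1)/\alpha}+K(s)^{\alpha-1}s^{-2/\alpha}\right)
\]
if $\alpha>1$. In both cases $\theta$ is bounded. So (\ref{comp}) and Young's inequality give $K(2s)\le\ep K(s)+C_\ep s^{-1/\alpha}$ for every $\ep>0$. Choosing $\ep<2^{-1/\alpha}$ and iterating, we conclude that $K(s)\le Cs^{-1/\alpha}$.
\end{proof}

For gradient flows of homogeneous convex functionals, the nonlinear Rayleigh quotient is nonincreasing (see for example~\cite{BB}). We show that a discrete version of this quotient is almost nonincreasing for (\ref{wave}).

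\begin{proof}[Proof of Theorem~\ref{thm:1d}]
For $n\ge1$ we set
\[
I_n:=[2\pi n,2\pi(n+1)],\qquad E_n:=E(2\pi n),\qquad D_n:=E_n-E_{n+1}=\int_{I_n}\|v\|_p^p\,dt .
\]
The energy is positive for small times, and $E'\ge-2\|v\|_\infty^\alpha E$. By Lemma~\ref{lem:sm} it never vanishes, and $E_{n+1}/E_n\to1$. We also set $k_n:=E_n^{\beta/2}$ and $y_n:=k_nE_n^{1/2}$. By (\ref{upper}) we have $k_n\le Cn^{-\beta/\alpha}$, so that $k_n$ is summable. Moreover $\|f(u)\|_2\le Cy_n$ in $I_n$.

\step{The increment over one period}
Let $z(t):=u(t+2\pi)-u(t)$, $Z:=(z,z_t)$, $Z_n:=Z(2\pi n)$ and $x_n:=\|Z_n\|$. The free wave group $\cS(t)$ is unitary in $\cH$ and $2\pi$-periodic. Hence Duhamel's formula reads
\begin{equation}\label{duh}
Z_n=-\int_{I_n}\cS(-t)(0,\psi(t))\,dt .
\end{equation}
Since $\|g(v)\|_2^2\le\|v\|_\infty^\alpha\|v\|_p^p$, it follows that
\begin{equation}\label{J}
x_n\le J_n:=\int_{I_n}\|\psi\|_2\,dt\le C(D_n/n)^{1/2}+Cy_n .
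\end{equation}
For $t\in I_n$ we have $\|\psi(t+2\pi)-\psi(t)\|_2\le(C/n)\|Z(t)\|$. By Duhamel's formula for $Z$ and Gronwall's lemma, $\|Z(t)-\cS(t)Z_n\|\le Cx_n/n$ in $I_n$. Therefore (\ref{duh}) gives
\[
\int_{I_n}\langle\psi,z_t\rangle\,dt\le\int_{I_n}\langle(0,\psi),\cS(t)Z_n\rangle_{\cH}\,dt+\frac CnJ_nx_n\le-x_n^2+\frac CnJ_n^2 .
\]

\step{Almost monotonicity of the quotient}
In $I_n$ we have the pointwise inequality $|v+z_t|^p-|v|^p\le p\,g(v)z_t+(C/n)z_t^2$. We integrate it, we write $g(v)=\psi-f(u)$, and we use (\ref{J}). We obtain that
\begin{equation}\label{Dn}
D_{n+1}-D_n\le-px_n^2+Cy_nx_n+\frac C{n^2}D_n+Cy_n^2 .
\end{equation}
The energy is a convex function of $U$, and hence $D_n\le(\sqrt{2E_n}+Cy_n)x_n$. Since $x_n\le2\sqrt{2E_n}$, this implies that $x_n\ge\xi_n-Cy_n$, where $\xi_n:=D_n/\sqrt{2E_n}$. Completing the square, we deduce that
\[
px_n^2-Cy_nx_n\ge p\xi_n^2-Cy_n\xi_n-Cy_n^2 .
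\]
Now $y_n\xi_n\le k_nD_n$, and $y_n^2=k_nE_n^{(\beta+2)/2}\le Ck_nE_n^{p/2}$. Thus (\ref{Dn}) becomes
\[
D_{n+1}\le D_n\left(1-\frac p2\,\frac{D_n}{E_n}\right)+C\left(\frac1{n^2}+k_n\right)\left(D_n+E_n^{p/2}\right).
\]
By Bernoulli's inequality, the first bracket is at most $(1-D_n/E_n)^{p/2}=(E_{n+1}/E_n)^{p/2}$. Dividing by $E_{n+1}^{p/2}$, we find that $R_n:=D_n/E_n^{p/2}$ satisfies
\[
R_{n+1}+1\le\left(1+Cn^{-2}+Ck_n\right)(R_n+1).
\]

\step{Conclusion}
Since $n^{-2}+k_n$ is summable, $R_n$ has a finite limit $R\ge0$. Recalling that $E_{n+1}/E_n\to1$, we get $E_{n+1}^{-\alpha/2}-E_n^{-\alpha/2}\to\alpha R/2$, and hence $E_n^{-\alpha/2}/n\to\alpha R/2$. Estimate (\ref{upper}) forces $R>0$. As $E$ is monotone, we conclude that $t^{2/\alpha}E(t)\to(4\pi/(\alpha R))^{2/\alpha}$.
\end{proof}

\section{Open problems}\label{sec:open}

The sufficiency part of Theorem~\ref{thm:iff} uses the monotonicity of $g(s)/s$ and $\kappa(s)/s$, and the doubling property of $f$. The necessity part also uses the third quotient in (W2).

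\begin{open}
What is the sharp condition for the universal bound when the growth of $f$ and $g$ oscillates, or when the damping grows faster than every power?
\end{open}

Remark~\ref{rmk:unif} and Theorems~\ref{thm:gen} and~\ref{thm:1d} answer the Dirichlet part of the second open problem of~\cite{GGH}. We have not addressed its Neumann part. The proof of Theorem~\ref{thm:1d} relies on the periodicity of the free waves, and for $N\ge2$ our lower bound holds only along a sequence of times.

\begin{open}
Let $N\ge2$ and $(N-2)\alpha\le4$. Does (\ref{wave}) have a solution with $\liminf_{t\to+\infty}t^{2/\alpha}E(t)>0$? Does it have a nonzero solution with $E(t)=o(t^{-2/\alpha})$?
\end{open}

\end{document}
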